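\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Mass equidistribution for Hecke eigenforms on rough sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The quantum unique ergodicity conjecture of Rudnick and Sarnak \cite{RS} predicts that eigenfunctions of high energy on a negatively curved surface spread their mass evenly. We study its holomorphic version on $X=SL_2(\Z)\backslash\HH$, equipped with the measure $d\mu=dx\,dy/y^2$. Let $f$ be a Hecke eigencuspform of weight $k$, put $F(z)=y^{k/2}f(z)$, and scale $f$ so that $\mu_f=|F|^2\mu$ is a probability measure. Holowinsky and Soundararajan \cite{HS} proved that
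\begin{equation}\label{que}
\int_X h\,d\mu_f\longrightarrow \frac3\pi\int_X h\,d\mu\qquad(k\to\infty)
\end{equation}
for every bounded continuous $h$. They obtained the rate $(\log k)^{-1/30+\epsilon}$ when $h$ is a Hecke--Maass cusp form. Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR} and Wattanawanichkul \cite{W} made the dependence on $h$ explicit, and \cite{W} raises the exponent to $\frac72-2\sqrt3$.

These theorems describe $\mu_f$ at lengths above a small power of $1/\log k$, whereas $F$ varies at the Planck length $k^{-1/2}$. They would hold even if all of the mass sat on a finely scattered set of area $k^{-1/10}$. Accordingly they give $\mu_f(\mathcal A)\to\frac3\pi\mu(\mathcal A)$ when the boundary of $\mathcal A$ has area zero, but not for general sets.

One expects \eqref{que} for all bounded measurable $h$. This would follow from the bound $\int_X|F|^4d\mu\ll1$, which Zenz \cite{Ze} proved on the generalized Riemann hypothesis. Unconditionally, Blomer, Khan and Young \cite{BKY} bound this integral by $k^{1/3+\epsilon}$, which excludes concentration on sets of area below $k^{-1/3-\epsilon}$.

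In this paper we control the mass of every eigenform at all lengths, and deduce \eqref{que} for test functions with very little regularity. For a bounded measurable $h$ on $X$ put
\[
\omega_h(r)=\int_X\Big(\operatorname*{mean}_{d(z,w)=r}|h(w)-h(z)|\Big)\,d\mu(z),
\]
the mean being over the hyperbolic circle of radius $r$ about $z$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{T1}
Let $f$ be a Hecke eigencuspform of large weight $k$ for $SL_2(\Z)$.

\noindent{\rm (i).} Let $0<s\le1$, $\frac12<\theta\le1$ and $A\ge1$. If $h$ is measurable, $|h|\le1$, and $\omega_h(r)\le A\exp(-s(\log\frac1r)^\theta)$ for $0<r\le1$, then
\[
\Big|\int_X h\,d\mu_f-\frac3\pi\int_X h\,d\mu\Big|\ll_{A,s,\theta}\exp\Big(-cs^2\frac{(\log\log k)^{2\theta-1}}{\log\log\log k}\Big).
\]

\noindent{\rm (ii).} Let $1/k\le\alpha\le1$. Every measurable $\mathcal A\subset X$ with $\mu(\mathcal A)\le\alpha$ satisfies
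\[
\mu_f(\mathcal A)\ll\exp\Big(-c\frac{(\log\alpha)^2}{\log k\,\log\log k}\Big).
\]

\noindent{\rm (iii).} Let $\mathcal D_j$ be the partition of $[-\frac12,\frac12)\times[1,2)$ into $4^j$ equal squares. For every integer $m\ge1$,
\[
\sum_{j\ge0}\Big(\sum_{\mathcal B\in\mathcal D_j}\ \sum_{\substack{\mathcal B'\in\mathcal D_{j+m}\\ \mathcal B'\subset\mathcal B}}\big|\mu_f(\mathcal B')-4^{-m}\mu_f(\mathcal B)\big|\Big)^2\ll m\sqrt{\log k\,\log\log k}.
\]
\end{theorem}

\begin{remark}
If $h$ lies in the Sobolev space $H^s(X)$ with $0<s\le 1$, then $\omega_h(r)\ll r^s$, by Cauchy's inequality and the spectral theorem. Thus \eqref{que} holds for every bounded function of any positive Sobolev regularity. This includes the indicator functions of many nowhere dense sets of positive area.
\end{remark}

\begin{remark}
Part (ii) replaces the threshold $k^{-1/3-\epsilon}$ above by $\exp(-(\log k)^{1/2+\epsilon})$. Applied to the set where $|F|$ is large, it gives $\int_X|F|\,d\mu\ge\exp(-C\sqrt{\log k\log\log k})$. There are $\asymp\log k$ dyadic scales above the Planck length. Part (iii) says that at almost all of them the mass is equidistributed inside a square chosen at random according to $\mu_f$. Here $m$ may be as large as $(\log k)^{1/2-\epsilon}$.
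\end{remark}

\begin{remark}
We have not been able to prove \eqref{que} for all bounded measurable $h$. For a set of area $\alpha$ our method can use only the primes below a power of $1/\alpha$, and for fixed $\alpha$ these are too few. We also do not improve the known rate for a fixed smooth $h$, which is an input to part (i).
\end{remark}

All three parts rest on a bound for the large values of $|F|^2$ after smoothing at length $1/R$. For $R\ge16$ define the averaging operator
\[
\mathcal K_Rh(z)=\frac{R^2-1}{2\pi}\int_\HH e^{-Rd(z,w)}h(w)\,d\mu(w),
\]
whose kernel has total mass one, and put $\rho_R=\mathcal K_R|F|^2$.

\begin{theorem}\label{T2}
Uniformly in $f$, in $R\ge16$ and in $1\le V\le R$, we have
\[
\int_{\rho_R>V}\rho_R\,d\mu\ll\exp\Big(-c\frac{(\log V)^2}{\log R\,\log\log R}\Big).
\]
\end{theorem}

Hecke operators have been used to bound the mass of small sets since \cite{RS} and \cite{BL}, where one exploits the geometry of the sets. For an arbitrary set we instead expand in Maass forms, which leads to the next result. Let $\beta>0$ be a sufficiently small absolute constant, let $R$ be large, and suppose that
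\begin{equation}\label{par}
\frac1\beta\sqrt{\log R\,\log\log R}\le\log V\le\log R,\qquad \log P=\frac{\log R\,\log\log R}{\beta\log V}.
\end{equation}
Then $(\log R)^{1/\beta}\le P\le V^\beta$. Let $N=1$, or $N=q^2$ with $q\equiv3\pmod4$ a prime in $(P,2P]$. Let $\mathcal P$ be a set of at least $P/(10\log P)$ primes in $(P,2P]$ not dividing $N$, and write $\E_p$ for the average over $\mathcal P$. The Hecke operator $T_p$ is $p^{-1/2}$ times the sum over the $p+1$ Hecke neighbors.

Write $\|\cdot\|$ for the $L^2$ norm. Call a Lipschitz function $G$ on $\Gamma_0(N)\backslash\HH$ \emph{sparse} if $\|G\|\le1$, $\|\nabla G\|\le R^2$, and $G$ vanishes outside the image of a set $\mathcal A\subset[0,1]\times[V^{-10\beta},V^{10\beta}]$ with $\mu(\mathcal A)\le V^{-1/3}$.

\begin{theorem}\label{T3}
With this notation, let $G$ be sparse.

\noindent{\rm (i).} If $N=1$, then $\|\E_pT_pG\|\ll1/\log R$ and $\|\E_pT_p^2G\|\le2+O(1/\log R)$.

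\noindent{\rm (ii).} If $N=q^2$ and $G$ lies in the closed span of the cuspidal newforms, then $\|\E_pT_p^2G-G\|\ll1/\log R$.
\end{theorem}

To see how this is used, suppose that $|F|$ were concentrated on a small set. Write $\lambda_f(p)$ for the normalized Hecke eigenvalue of $f$. Since $T_p|F|\ge|\lambda_f(p)||F|$, the first estimate of Theorem \ref{T3} (i) forces $\lambda_f(p)\approx0$ for most $p$. The values of $F$ at the $p+1$ neighbors of a point must then cancel. This makes $\|T_p|F|\|^2$ at least about $2$, which just fails to contradict the second estimate. The constant $2$ in that estimate comes from the Eisenstein series.

However, near equality is possible only if the cancellation takes place in pairs. For a second prime $q$, the position of the cancelling pair among the $q+1$ neighbors gives a function of level $q^2$. Its cuspidal part is again sparse, and it violates Theorem \ref{T3} (ii).

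\section{Preliminaries on Maass forms and their symmetric square $L$-functions}

In this section $T$ is large, and $N=1$ or $N=q^2\le T$ with $q\equiv3\pmod4$ prime. Let $\phi$ be either a Hecke--Maass cuspidal newform on $\Gamma_0(N)$ with $\|\phi\|=1$, or the Eisenstein series $E(z,\frac12+it)$ of level one. Its Laplace eigenvalue is $\frac14+t^2$, where $|t|\le T$ and $t\ge0$ if $t$ is real. In terms of its Hecke eigenvalues $\lambda(n)$, which are real,
\begin{equation}\label{four}
\phi(z)=c_0(y)+\varrho\sqrt y\sum_{n\ge1}\lambda(n)\widetilde K(2\pi ny)\big(e(nx)\pm e(-nx)\big),\qquad \widetilde K(u)=e^{\pi|t|/2}K_{it}(u).
\end{equation}
Here $|c_0(y)|\le2\sqrt y$, and if $N=q^2$ then $\lambda(n)=0$ for $q\mid n$.

We recall what we need in the cuspidal case. A nontrivial self-twist of $\phi$ would have to be by $(\frac{\cdot}{q})$. This character is odd, so twisting by it changes the parity of $\phi$. Hence $\phi$ is not dihedral, and $\sym^2\phi$ is cuspidal on $GL(3)$ by Gelbart and Jacquet \cite{GJ}. By Ramakrishnan \cite[Theorem 4.1.2]{Ra}, forms with the same symmetric square are twists of each other, so at most two of our forms share one. By Kim \cite{Kim}, $\sym^4\phi$ is automorphic on $GL(5)$, and the appendix of Kim and Sarnak there gives
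\begin{equation}\label{KS}
|\lambda(p^j)|\le(j+1)p^{7j/64}.
\end{equation}
The Rankin--Selberg $L$-functions of these lifts have analytic conductor $T^{O(1)}$ and satisfy the convexity bound \cite{Li}. Finally,
\begin{equation}\label{HL}
|\varrho|\ll\log T.
\end{equation}
For non-dihedral cusp forms this is in the appendix to \cite{HL}. For Eisenstein series it follows from $1/\zeta(1+2it)\ll\log T$.

\begin{lemma}\label{L1}
For $x\ge1$ we have
\[
\sum_{n\le x}\big(\lambda(n)^4+\lambda(n^2)^2\big)\ll x\exp\big(C\sqrt{\log xT}\big).
\]
\end{lemma}

\begin{proof}
For Eisenstein series use $|\lambda(n)|\le d(n)$. For cusp forms, \eqref{KS} shows that the left side is
\[
\ll x\prod_{p\le x}\Big(1+\frac{\lambda(p)^4+1}p+O(p^{-9/8})\Big).
\]
The series $-\frac{L'}{L}(\sigma,\sym^4\phi\times\sym^4\phi)$ has nonnegative coefficients. By the Hadamard factorization it is $\ll(\sigma-1)^{-1}+\log T$ for $1<\sigma\le2$; see \cite[Chapter 5]{IK}. Take $\sigma=1+1/\log xT$. Since $\lambda(p)^8\ll1+\lambda(p^4)^2$, we obtain
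\[
\sum_{p\le x}\frac{\lambda(p)^4}{p}\le\Big(\sum_{p\le x}\frac{\lambda(p)^8\log p}{p}\Big)^{1/2}\Big(\sum_p\frac1{p\log p}\Big)^{1/2}\ll\sqrt{\log xT}.\qedhere
\]
\end{proof}

The next lemma says that a single $\phi$ is not concentrated. The method is Zygmund's \cite{Zy} for the torus, which Ki \cite{Ki} adapted to prove $\|\phi\|_4\ll t^\epsilon$ in level one. We need a smaller loss and uniformity in the level, so we give the argument.

\begin{lemma}\label{L2}
Let $2\le Y\le T$, and let $\mathcal A\subset[0,1]\times[1/Y,Y]$ have $\mu(\mathcal A)\le\alpha\le2^{-8}$. Then
\[
\int_{\mathcal A}|\phi|^2d\mu\ll Y^C\exp\big(C\sqrt{\log T}\big)\,\alpha^{1/16}.
\]
\end{lemma}

\begin{proof}
Let $B$ stand for any quantity of the form $Y^{O(1)}\exp(O(\sqrt{\log T}))$. On the rectangle, $d\mu$ and $dx\,dy$ agree up to such a factor.

We use the standard uniform estimates for the Bessel function \cite{Ba,BST}. If $|t|\le1$ then $\widetilde K(u)\ll u^{-1/2}e^{-u}$. If $t\ge1$ then $\widetilde K(u)\ll1$ and
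\begin{equation}\label{B1}
\widetilde K(u)\ll|t^2-u^2|^{-1/4}\exp\big(-c\max(u-t,0)^{3/2}u^{-1/2}\big).
\end{equation}
If moreover $t^{-1/2}\le\delta\le\frac12$ and $u\le(1-\delta)t$, then
\begin{equation}\label{B2}
\widetilde K(u)=\sqrt{2\pi}\,(t^2-u^2)^{-1/4}\big(\sin\Psi(u)+O(t^{-1}\delta^{-3/2})\big),
\end{equation}
for a real function $\Psi$ with $\Psi'(u)=-\sqrt{t^2/u^2-1}$.

These bounds, together with \eqref{HL} and Lemma \ref{L1}, give $|\phi|\le B(1+|t|)$ on the rectangle. This proves the lemma when $|t|\le\alpha^{-1/4}$.

Assume now that $t>\alpha^{-1/4}$, and take $\delta=\alpha^{1/8}$, so that $t^{-1}\delta^{-3/2}\le\delta^{1/2}$. Write $\widetilde K=K_1+K_2$, where $K_1$ is the main term of \eqref{B2} for $u\le(1-\delta)t$ and is zero otherwise. For $|u-t|\ge\delta t$, \eqref{B1} and \eqref{B2} give $K_2(u)\ll\delta^{1/2}|t^2-u^2|^{-1/4}e^{-cu/t}$. The remaining $u$ contribute $O(\delta^{1/2}/t)$ to $\int K_2(u)^2du/u$. Hence
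\[
\int_{1/Y}^YK_2(2\pi ny)^2dy\ll Y^2\delta^{1/2}t^{-1}e^{-cn/(tY)}.
\]
By Parseval and Lemma \ref{L1}, the part of \eqref{four} coming from $K_2$ has square integral at most $B\delta^{1/2}=B\alpha^{1/16}$ over the whole rectangle. The term $c_0$ contributes at most $B\alpha$ over $\mathcal A$.

The part coming from $K_1$ is a combination, with coefficients at most $B$, of the four sums
\[
U(z)=\sum_{n\le tY}\lambda(n)a_n(y)e^{\pm i\Psi(2\pi ny)}e(\pm nx).
\]
Here $a_n(y)=(t^2-4\pi^2n^2y^2)^{-1/4}$ for $2\pi ny\le(1-\delta)t$, and $a_n(y)=0$ otherwise. Thus $a_n$ is increasing on its support and is at most $(\delta t^2)^{-1/4}$.

Expand $|U|^4$ and integrate over $x$. Only quadruples $(n,n+h,n+h',n+h+h')$ remain. On the interval of $y$ where all four amplitudes are nonzero, the derivative of the phase is
\[
\pm\int_0^{2\pi h}\!\!\int_0^{2\pi h'}\frac{b^2\,d\xi'\,d\xi}{\big(b^2-(2\pi n+\xi+\xi')^2\big)^{3/2}},\qquad b=\frac ty.
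\]
The integrand is at least $1/b$ and decreases as $b$ increases. So the derivative is monotone in $y$ and has size at least $|hh'|/(tY)$. By the first derivative test and H\"older's inequality in $n$,
\[
\int_{1/Y}^Y\!\int_0^1|U|^4dx\,dy\ll\frac1{\delta t^2}\sum_{|h|,|h'|\le tY}\min\Big(Y,\frac{tY}{|hh'|}\Big)\sum_{n\le tY}\lambda(n)^4\le\frac B\delta.
\]
Therefore $\int_{\mathcal A}|U|^2d\mu\le B(\alpha/\delta)^{1/2}$, which is acceptable.
\end{proof}

Now let $(\log T)^{200}\le P\le T$, and let $\mathcal P$ be a set of at least $P/(10\log P)$ primes in $(P,2P]$ not dividing $N$. Put $\eta=1/\log T$. Call a cusp form \emph{exceptional} if $|\E_p\lambda(p)|>\eta$ or $|\E_p\lambda(p)^2-1|>\eta$. Call an Eisenstein series exceptional if $|\E_p\lambda(p)|>\eta$ or $|\E_p\lambda(p)^2-2|>\eta$. We count these by Linnik's method, in the form given by Duke and Kowalski \cite{DK}.

\begin{lemma}\label{L3}
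The number of exceptional cusp forms with $|t|\le T$, and the measure of the set of $t\in[0,T]$ for which $E(z,\frac12+it)$ is exceptional, are both
\[
\ll\exp\Big(C\sqrt{\log T}+C\frac{\log T\,\log\log T}{\log P}\Big).
\]
\end{lemma}

\begin{proof}
Since $\lambda(p)^2-1=\lambda(p^2)$, we may fix $\nu\in\{1,2\}$ and count the cusp forms $\phi_1,\dots,\phi_J$ with $|\E_p\lambda_j(p^\nu)|>\eta$. Write
\[
\sum_{n\ge1}\lambda_i(n^\nu)\lambda_j(n^\nu)n^{-w}=L(w,\sym^\nu\phi_i\times\sym^\nu\phi_j)H(w).
\]
By \eqref{KS}, the Euler factor of $H$ at $p\nmid N$ is $1+O(p^{7/8-2\operatorname{Re}w})$ for $\operatorname{Re}w\ge\frac{19}{20}$. Thus $H$ is holomorphic and $\ll N^C$ there. If $\sym^\nu\phi_i\not\cong\sym^\nu\phi_j$ then the $L$-function is entire. A contour shift and the convexity bound then give
\begin{equation}\label{gram}
\sum_{n\ge1}\lambda_i(n^\nu)\lambda_j(n^\nu)e^{-n/x}\ll T^{C_0}x^{19/20},
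\end{equation}
with an absolute constant $C_0$. Choose
\[
\ell=\lceil100(C_0+1)\log T/\log P\rceil,\qquad x=(2P)^\ell,
\]
so that $T\le x\le T^C$. For each $i$ there are at most two $j$ not covered by \eqref{gram}. For these, Lemma \ref{L1} bounds the sum by $O(x\exp(C\sqrt{\log T}))$.

The Hecke relations give $(\E_p\lambda_j(p^\nu))^\ell=\sum_{n\le x}b_n\lambda_j(n^\nu)$, with $b_n$ independent of $j$. The Chebyshev polynomials are orthonormal for the Sato--Tate measure. So $\sum b_n^2$ is the $2\ell$-th moment of an average of $|\mathcal P|$ independent bounded random variables of mean zero, and Khintchine's inequality yields
\[
x\sum_nb_n^2\le x\,(C\ell/|\mathcal P|)^\ell\le(C\log T)^\ell.
\]
By duality, bounding the norm of the Gram matrix by its largest absolute row sum,
\[
J\eta^{2\ell}\le\sum_{j\le J}\Big|\sum_{n\le x}b_n\lambda_j(n^\nu)\Big|^2\ll(C\log T)^\ell\Big(\exp\big(C\sqrt{\log T}\big)+JT^{C_0}x^{-1/20}\Big).
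\]
We have $(C\eta^{-2}\log T)^\ell\le(\log T)^{4\ell}\le x^{1/50}$ and $T^{C_0+1}\le x^{1/100}$. So the last term can be absorbed on the left, and $J\ll(\log T)^{4\ell}\exp(C\sqrt{\log T})$, as required.

For Eisenstein series, $\lambda(p)=2\cos(t\log p)$ and $\lambda(p)^2-2=2\cos(2t\log p)$. The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} gives
\[
\int_0^T|\E_p\,p^{i\nu t}|^{2\ell}dt\ll(T+x)\,\ell!\,|\mathcal P|^{-\ell}\ll(C\log T)^\ell.
\]
Hence the exceptional $t$ have measure $\ll(\log T)^{4\ell}$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Take $T=R^3$, and use the spectral expansion to write $G=G_1+G_2$. Here $G_2$ collects the constant function, the spectrum with $|t|>T$, and the exceptional spectrum with $|t|\le T$. In case (ii) only cuspidal newforms occur.

The constant component has norm $\ll V^{-1/6}$. The part with $|t|>T$ has norm at most $\|\nabla G\|/T\le1/R$. By \eqref{par}, the bound of Lemma \ref{L3} is $V^{O(\beta)}$. For each $\phi$ with $|t|\le T$, Lemma \ref{L2} with $Y=V^{10\beta}$ gives
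\[
|\langle G,\phi\rangle|^2\le\int_{\mathcal A}|\phi|^2d\mu\ll V^{-1/48+O(\beta)}.
\]
Thus $\|G_2\|\ll V^{-1/96+O(\beta)}$. The operators $T_p$ and $T_p^2$ trivially have norm $O(P)$, and $P\le V^\beta$. If $\beta$ is small enough, $G_2$ therefore contributes $O(V^{-1/100})=O(1/\log R)$ to each norm in the theorem.

On the spectrum of $G_1$, the operator $\E_pT_p$ acts by $O(\eta)$. The operator $\E_pT_p^2$ acts by $1+O(\eta)$ on cusp forms and by $2+O(\eta)$ on Eisenstein series. Both parts follow. \qed

\section{Proof of Theorem \ref{T2}}

We regard $X$ as the space of lattices $\Lambda\subset\mathbb C$ up to homothety. The height $\hgt\Lambda$ is the largest imaginary part of a point of $\HH$ representing $\Lambda$. It changes by a factor of at most $n$ on passing to a sublattice of index $n$. The sublattices $\Lambda_v$ of prime index $p$ correspond to the lines $v$ in $\Lambda/p\Lambda$. We have $T_pH(\Lambda)=p^{-1/2}\sum_vH(\Lambda_v)$, and
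\begin{equation}\label{mass}
\int_X\sum_vH(\Lambda_v)\,d\mu(\Lambda)=(p+1)\int_XH\,d\mu.
\end{equation}

\begin{lemma}\label{L4}
The function $g=\sqrt{\rho_R}$ satisfies $\|g\|=1$ and $|\nabla g|\le Rg$. For every prime $p$ and every line $v$,
\begin{equation}\label{hecke}
|\lambda_f(p)|\,g\le T_pg,\qquad 2g(\Lambda_v)\le\sum_{v'}g(\Lambda_{v'})+|\lambda_f(p)|\sqrt p\,g(\Lambda).
\end{equation}
Moreover $\mu_f(\hgt>Y)\ll Y^{-1/3}$ for $Y\ge1$, and $\int_{\hgt>Y}g^2d\mu\ll Y^{-1/3}$ for $1\le Y\le R$.
\end{lemma}

\begin{proof}
The operator $\mathcal K_R$ preserves integrals, and $\rho_R(z')\le e^{Rd(z,z')}\rho_R(z)$. This gives the first two claims.

Let $\gamma_v$ be the Hecke matrices of determinant $p$. The eigenvalue equation writes $\lambda_f(p)\sqrt p\,F(w)$ as a sum of the $F(\gamma_vw)$ with coefficients of modulus one. So \eqref{hecke} holds at every $w$ with $|F|$ in place of $g$. Take $L^2$ norms in $w$ against the kernel of $\mathcal K_R$. Since each $\gamma_v$ is an isometry, Minkowski's inequality gives \eqref{hecke}.

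For $Y\ge1$, Parseval's formula gives
\[
\mu_f(\hgt>Y)=c_f\int_0^\infty u^{k-2}e^{-4\pi u}\sum_{n\le u/Y}\lambda_f(n)^2\,du,
\]
with $c_f$ independent of $Y$. Soundararajan \cite[Theorem 3]{So} proved that for any sequence satisfying the Hecke relations, the inner sum is $\ll Y^{-1/2}\log(2Y)$ times its value at $Y=1$. This proves the bound for $\mu_f$. The kernel of $\mathcal K_R$ has mass $O(e^{-Rr/2})$ at distances greater than $r$. Hence $\int_{\hgt>Y}g^2d\mu\le\mu_f(\hgt>Y/e)+O(e^{-R/2})$, which proves the last claim.
\end{proof}

We next prepare the construction of level $q^2$. Let $q$ be an odd prime and $L$ a plane over $\mathbb F_q$. Let $\mathcal V(L)$ be the space of functions on ordered pairs of distinct lines in $L$ whose sum over every orbit of every subgroup of order $q$ in $GL(L)$ is zero. We give it the $\ell^2$ norm $|\cdot|$.

\begin{lemma}\label{L5}
To each unordered pair $\{u,u'\}$ of distinct lines in $L$ one can attach a unit vector $\mathbf e_{u,u'}\in\mathcal V(L)$, compatibly with all isomorphisms of planes.
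\end{lemma}

\begin{proof}
Let $\xi$ be a faithful character of the cyclic group $\mathbb F_{q^2}^\times/\mathbb F_q^\times$, and let $\sigma$ be the corresponding cuspidal representation of $PGL_2(\mathbb F_q)$; see \cite[\S5.2]{FH}. It has dimension $q-1$, and no nonzero vector is fixed by a subgroup of order $q$. Its character vanishes on matrices with distinct eigenvalues in $\mathbb F_q$, and equals $-\xi(x)-\xi(x^q)$ on matrices with an eigenvalue $x\notin\mathbb F_q$.

The stabilizer of the unordered pair of coordinate axes consists of $q-1$ diagonal elements and the $q-1$ elements $\left(\begin{smallmatrix}0&d\\1&0\end{smallmatrix}\right)$. On the latter the character is $0$ if $d$ is a square and $2$ otherwise. So the character has mean $1$ on the stabilizer, and $\sigma$ contains a nonzero fixed vector. By Frobenius reciprocity $\sigma$ embeds in the functions on ordered pairs, and the image lies in $\mathcal V(\mathbb F_q^2)$. Normalize the fixed vector, and transport it by any isomorphism taking the axes to $\{u,u'\}$.
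\end{proof}

For a real vector $\mathbf a=(a_u)$ indexed by the lines of $L$, put $\Theta(0)=0$ and
\[
\Theta(\mathbf a)=\frac2{|\mathbf a|^3}\sum_{u\ne u'}a_u^2a_{u'}^2\,\mathbf e_{u,u'},
\]
the sum being over ordered pairs. Then $|\Theta(\mathbf a)|\le2|\mathbf a|$, and differentiation shows that $\Theta$ is Lipschitz with constant at most $14$. If $a_u=a_{u'}=a>0$ and all other entries vanish, then $\Theta(\mathbf a)=\sqrt2\,a\,\mathbf e_{u,u'}$.

\begin{lemma}\label{L6}
Let $(a_{uv})$ be a finite matrix of nonnegative numbers, with rows indexed by the lines of $L$ and with columns $\mathbf a_v$. Put $S=\sum a_{uv}$ and $Q=\sum a_{uv}^2$. Suppose that $Z\ge0$, and that for all $u,v$,
\begin{equation}\label{poly}
2a_{uv}\le\sum_{v'}a_{uv'}+Z,\qquad 2a_{uv}\le\sum_{u'}a_{u'v}+Z,\qquad 4a_{uv}\le S+Z.
\end{equation}
Then
\[
\Delta:=\Big|\sum_v\Theta(\mathbf a_v)\Big|^2-\sum_v|\Theta(\mathbf a_v)|^2\ \ge\ \tfrac12Q-C\big(S^2-4Q+ZS+Z^2\big).
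\]
\end{lemma}

\begin{proof}
By homogeneity we may take $S=1$. Put
\[
D=1-4Q+Z=\sum_{u,v}a_{uv}(1+Z-4a_{uv}).
\]
Every term here is nonnegative. Let $\delta$ be a small absolute constant. We always have $\Delta\ge-4Q$ and $Q\le1$, so the lemma holds if $D>\delta$ or $Z>\delta$.

Assume then that $D,Z\le\delta$. The entries below $\frac15$ have sum at most $5\delta$. Every other entry is within $2\delta$ of $\frac14$, so there are exactly four such large entries. By the first two inequalities in \eqref{poly}, each large entry shares its row with another large entry, and likewise its column. Hence they form a $2\times2$ submatrix, in rows $u,u'$ say.

Since $\Theta$ is Lipschitz, two of the vectors $\Theta(\mathbf a_v)$ are within $O(\delta)$ of $\frac{\sqrt2}4\mathbf e_{u,u'}$, and the norms of the others have sum $O(\delta)$. Thus $\Delta=\frac14+O(\delta)$ and $Q=\frac14+O(\delta)$, so $\Delta\ge\frac12Q$.
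\end{proof}

We turn to the theorem. It is trivial unless $R$ is large and $V$ is in the range \eqref{par}, so assume this and define $P$ by \eqref{par}. Put $M(W)=\int_{g>W}g^2d\mu$. We claim that, for a small absolute constant $\varepsilon>0$,
\begin{equation}\label{step}
M(P^5W)\le(1-\varepsilon)M(W)+V^{-\beta/4}\qquad\text{whenever }W\ge V^{1/4}.
\end{equation}
Applying this $I=\lfloor\log V/(20\log P)\rfloor$ times gives $M(V^{1/2})\le(1-\varepsilon)^I+\varepsilon^{-1}V^{-\beta/4}$, and Theorem \ref{T2} follows.

Suppose that \eqref{step} fails for some $W$. By Lemma \ref{L4}, the set $\mathcal C=\{g>P^5W,\ \hgt\le V^\beta\}$ then satisfies
\begin{equation}\label{core}
\int_{\mathcal C}g^2d\mu>(1-\varepsilon)M(W).
\end{equation}
Let $\chi(x)=\min(1,\max(0,x-1))$, and define
\[
G=g\cdot\chi\Big(\frac gW\Big)\Big(1-\chi\Big(\frac{\hgt}{P^5V^\beta}\Big)\Big).
\]
Then $G=g$ on $\mathcal C$, and
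\begin{equation}\label{trunc}
G\le g\le G+2W\qquad\text{wherever }\hgt\le P^5V^\beta.
\end{equation}
From \eqref{core} we get $(1-\varepsilon)M(W)<\|G\|^2\le M(W)$ and $\int_{X\setminus\mathcal C}G^2d\mu\le2\varepsilon\|G\|^2$.

The function $G$ vanishes above height $2V^{6\beta}$. It also vanishes outside $\{g>W\}$, a set of area at most $W^{-2}\le V^{-1/2}$. Further, $|\nabla G|\ll Rg$, so that $\|\nabla G\|\ll RM(W)^{1/2}\ll R\|G\|$. Thus $G/\|G\|$ is sparse.

There are $\sim P/(2\log P)$ primes $p\equiv3\pmod4$ in $(P,2P]$. We distinguish two cases.

\medskip
\noindent{\bf Case 1: At least half of these primes have $|\lambda_f(p)|>\varepsilon$.}
Let $\mathcal P$ be the set of such primes. On $\mathcal C$, \eqref{hecke} and \eqref{trunc} give $\varepsilon G\le\E_pT_pG+O(W\sqrt P)$, and $W\le P^{-5}G$ there. Hence $\|\E_pT_pG\|\gg\varepsilon\|G\|$. For large $R$ this contradicts Theorem \ref{T3} (i).

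\medskip
\noindent{\bf Case 2: At least half of these primes have $|\lambda_f(p)|\le\varepsilon$.}
Split such primes into disjoint sets $\mathcal P$ and $\mathcal Q$, each with at least $P/(10\log P)$ elements. Given $p\in\mathcal P$, $q\in\mathcal Q$ and a lattice $\Lambda$, let $u$ run over the lines modulo $q$ and $v$ over the lines modulo $p$. Put $\Lambda_{uv}=\Lambda_u\cap\Lambda_v$. We shall apply Lemma \ref{L6} with $L=\Lambda/q\Lambda$ and $a_{uv}=G(\Lambda_{uv})$.

For a quantity $H$ depending on $(p,q,\Lambda)$, write
\[
[H]=\frac1{\|G\|^2}\,\E_{p\in\mathcal P}\,\E_{q\in\mathcal Q}\,\frac1{(p+1)(q+1)}\int_XH\,d\mu(\Lambda).
\]
By \eqref{mass} we have $[Q]=1$. Since $S=\sqrt{pq}\,T_pT_qG$, Theorem \ref{T3} (i) gives
\begin{equation}\label{S}
[S^2]\le\frac{\langle\E_pT_p^2G,\E_qT_q^2G\rangle}{\|G\|^2}\le4+O\Big(\frac1{\log R}\Big).
\end{equation}

We next choose $Z$. If no $\Lambda_{uv}$ lies in $\mathcal C$, take $Z=4\sqrt Q$, for which \eqref{poly} is trivial. By \eqref{mass}, such $\Lambda$ contribute $O(\varepsilon)$ to $[Z^2]$.

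Otherwise $\sqrt Q\ge P^5W$, and \eqref{trunc} applies to all of the $\Lambda_u$, $\Lambda_v$ and $\Lambda_{uv}$. The second inequality of \eqref{hecke}, applied at $\Lambda_u$ and at $\Lambda_v$, gives
\[
2g(\Lambda_{uv})\le\sum_{v'}g(\Lambda_{uv'})+\varepsilon\sqrt p\,g(\Lambda_u),\qquad
2g(\Lambda_{uv})\le\sum_{u'}g(\Lambda_{u'v})+\varepsilon\sqrt q\,g(\Lambda_v).
\]
Inserting the second of these into the first, we find
\[
4g(\Lambda_{uv})\le\sum_{u',v'}g(\Lambda_{u'v'})+\varepsilon\sqrt q\sum_{v'}g(\Lambda_{v'})+2\varepsilon\sqrt p\,g(\Lambda_u).
\]
Replacing $g$ by $G$ in these three inequalities costs $O(P^2W)$. So \eqref{poly} holds with
\[
Z=2\varepsilon\sqrt{pq}\,\big(T_pG(\Lambda)+T_qG(\Lambda)\big)+CP^{-3}\sqrt Q.
\]
By Theorem \ref{T3} (i), both $\E_p\|T_pG\|^2$ and $\E_q\|T_qG\|^2$ are $O(\|G\|^2)$. Altogether $[Z^2]\ll\varepsilon$ for large $R$. Lemma \ref{L6}, \eqref{S} and Cauchy's inequality now give
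\begin{equation}\label{low}
[\Delta]\ge\tfrac12-O(\sqrt\varepsilon).
\end{equation}

To bound $[\Delta]$ from above, define
\[
\Phi_q(\Lambda)=\Theta\big((G(\Lambda_u))_u\big)\in\mathcal V(\Lambda/q\Lambda).
\]
This is a function of triples $(\Lambda,l_1,l_2)$, where $l_1\ne l_2$ are lines modulo $q$. Such triples are parametrized by $\Gamma_0(q^2)\backslash\HH$: the point $z/q$ corresponds to $\Lambda=\Z z+\Z$ with the lines spanned by $z$ and $1$. In this description $\|\Phi_q\|^2=\int_X|\Phi_q(\Lambda)|^2d\mu$. Identifying $\Lambda_v/q\Lambda_v$ with $\Lambda/q\Lambda$, the usual Hecke operator becomes
\[
T_p\Phi_q(\Lambda)=\frac1{\sqrt p}\sum_v\Phi_q(\Lambda_v)=\frac1{\sqrt p}\sum_v\Theta(\mathbf a_v).
\]
Hence, by \eqref{mass},
\begin{equation}\label{up}
[\Delta]=\E_q\E_p\frac{\frac p{p+1}\|T_p\Phi_q\|^2-\|\Phi_q\|^2}{(q+1)\|G\|^2}\le\E_q\frac{\langle\E_pT_p^2\Phi_q-\Phi_q,\Phi_q\rangle}{(q+1)\|G\|^2}.
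\end{equation}

We check that Theorem \ref{T3} (ii) applies to $\Phi_q/(2\sqrt{q+1}\,\|G\|)$. Fix the coordinates of $l_1,l_2$ in the basis $(z,1)$. The sum of $\Phi_q$ over $z,z+1,\dots,z+q-1$ is then a sum over an orbit of a subgroup of order $q$, and so is zero. Thus the constant term at every cusp vanishes. The oldforms are spanned by functions that depend on only one of the two lines. The sum of $\Phi_q$ over the other line is again such an orbit sum, so $\Phi_q$ is orthogonal to them. Therefore $\Phi_q$ lies in the closed span of the cuspidal newforms.

The bounds for $\Theta$ and \eqref{mass} give $\|\Phi_q\|\le2\sqrt{q+1}\,\|G\|$ and $\|\nabla\Phi_q\|\ll R\sqrt{q+1}\,\|G\|$. The set where $\Phi_q\ne0$ has area at most $q(q+1)^2V^{-1/2}\le V^{-1/3}$, and it lies over lattices of height at most $4V^{7\beta}$.

Finally, write such a lattice as $\Z z_0+\Z$ with $z_0$ in the standard fundamental domain. The line $l_2$ contains one of $1,z_0,z_0+1,\dots,z_0+q-1$. We may complete this vector to an oriented basis whose other vector lies in $l_1$. The resulting representative $z/q$ has imaginary part in $[V^{-10\beta},V^{10\beta}]$, and an integer translation puts its real part in $[0,1]$. So the normalized function is sparse.

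Theorem \ref{T3} (ii) and \eqref{up} now show that $[\Delta]\le O(1/\log R)$. This contradicts \eqref{low} when $\varepsilon$ is small and $R$ is large. Thus \eqref{step} holds, and Theorem \ref{T2} is proved. \qed

\section{Proof of Theorem \ref{T1}}

\noindent{\bf Case (i): Rough test functions.}
Put $R_0=(\log k)^{1/300}$ and $R_j=R_0^{2^j}$. Write $\mathcal K_j$ and $\rho_j$ for $\mathcal K_{R_j}$ and $\rho_{R_j}$, and put $L_j=\log R_j$. The operators $\mathcal K_j$ are self-adjoint and commute, and $\rho_j\to|F|^2$ uniformly. Therefore
\begin{equation}\label{tel}
\int_Xh\,d\mu_f=\int_X\mathcal K_0h\,d\mu_f+\sum_{j\ge0}\big(\langle h-\mathcal K_jh,\rho_{j+1}\rangle-\langle h-\mathcal K_{j+1}h,\rho_j\rangle\big).
\end{equation}

For the first term we use the following consequence of \cite[Theorem 1.1]{W}. Let $\psi$ be smooth on $X$ and supported where $\hgt\le Y$, with $y^{a+b}\partial_x^a\partial_y^b\psi\ll_{a,b}Y^{a+b}$ for all $a,b\ge0$. Then
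\begin{equation}\label{eff}
\int_X\psi\,d\mu_f=\frac3\pi\int_X\psi\,d\mu+O\big(Y^{9/2}(\log k)^{-1/30}\big).
\end{equation}
Indeed $Y^{-1/2}\psi$ lies in the class considered there, with parameter $Y$.

The function $\mathcal K_0h$ is bounded by $1$, has Lipschitz constant at most $R_0$, and has the same integral as $h$. Take $Y=R_0^2$. Convolve $\mathcal K_0h$ with a smooth radial bump of radius $1/Y$, and cut it off smoothly between heights $Y/2$ and $Y$. By Lemma \ref{L4}, this changes its integrals against $\mu_f$ and $\mu$ by $O(R_0/Y+Y^{-1/3})$. So \eqref{eff} gives
\[
\int_X\mathcal K_0h\,d\mu_f=\frac3\pi\int_Xh\,d\mu+O(R_0^{-1/2}).
\]

For the other terms, split the kernel of $\mathcal K_j$ at distance $R_j^{-1/2}$. The hypothesis on $\omega_h$ gives
\[
\int_X|h-\mathcal K_jh|\,d\mu\ll A\exp\big(-\tfrac s2L_j^\theta\big).
\]
Also $|h-\mathcal K_jh|\le2$. In the $j$-th term of \eqref{tel}, separate the points where the density exceeds $V=\exp(\frac s4L_j^\theta)$. By Theorem \ref{T2}, that term is
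\[
\ll A\exp\big(-\tfrac s4L_j^\theta\big)+\exp\Big(-cs^2\frac{L_j^{2\theta-1}}{\log L_j}\Big).
\]
Now $L_j=2^j(\log\log k)/300$ and $\theta>\frac12$. So the exponents grow geometrically in $j$ once $k$ is large in terms of $\theta$. Summing over $j$ proves part (i).

\medskip
\noindent{\bf Case (ii): Arbitrary measurable sets.}
In the disc model centered at $z$, the function $|F(w)|^2$ is $\cosh^{-2k}(d(z,w)/2)$ times the squared modulus of a holomorphic function. Hence
\begin{equation}\label{sub}
|F(z)|^2\ll\operatorname*{mean}_{d(z,w)=r}|F(w)|^2\qquad(r\le k^{-1/2}).
\end{equation}
In particular $|F|^2\ll\rho_R$ when $R=k$. Taking this $R$ and $V=\alpha^{-1/2}$, we get
\[
\mu_f(\mathcal A)\ll\alpha V+\int_{\rho_R>V}\rho_R\,d\mu.
\]
Part (ii) now follows from Theorem \ref{T2}.

\medskip
\noindent{\bf Case (iii): Almost all scales.}
We telescope the entropy across scales, as in the method of local entropy averages \cite{HoS}. Let $\varphi=|F|^2/y^2$ on the square. Let $\varphi_j$ be its conditional expectation on $\mathcal D_j$ with respect to $dx\,dy$, and put $H_j=\iint\varphi_j\log\varphi_j\,dx\,dy$. By Jensen's inequality $H_j$ is nondecreasing, and $H_0\ge-1$.

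By \eqref{sub} we have $|F|^2\ll k$ on the square. The set $\{|F|^2>e^x\}$ has area at most $e^{-x}$. So Jensen's inequality and part (ii) give
\[
H_j\le\int_0^{\log k+O(1)}\mu_f\big(|F|^2>e^x\big)\,dx\ll\sqrt{\log k\,\log\log k}.
\]
The $j$-th term in part (iii) equals $(\iint|\varphi_{j+m}-\varphi_j|\,dx\,dy)^2$. Since the total mass is at most one, Pinsker's inequality bounds this by $2(H_{j+m}-H_j)$. Summing over $j$ completes the proof. \qed

\end{document}
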